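# Coulomb Branch Condensates: Kinematical Factor and Wrapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-point functions of non-BPS single-trace operators on the Coulomb branch of planar $\mathcal N=4$ super-Yang-Mills theory. The known asymptotic formula contains a kinematical factor that was conjectured for the $SO(6)$ sector and tested at one loop. We derive this factor from the boundary state, at finite coupling and in all sectors. We then go beyond the asymptotic regime. A Lüscher argument and a Ward identity give the first wrapping correction for two-magnon operators, one loop earlier than in the spectrum. We compute the three-loop Konishi condensate from Feynman integrals and find exact agreement, including the wrapping term.

## 1 Introduction

A scalar expectation value $v$ that breaks $U(N)\to U(1)\times U(N-1)$ gives $\mathcal N=4$ SYM a mass scale, and local operators acquire condensates [1]. In the planar limit these are overlaps of closed strings with a probe D3-brane, whose boundary conditions are classically integrable [2].

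Coronado, Komatsu and Zarembo (CKZ) bootstrapped the boundary state at finite $g=\sqrt\lambda/4\pi$ and proposed a determinant formula for the condensates [3], building on work on defects [4,5]. That formula has two limitations. First, the operators that condense are not highest-weight Bethe states, so an extra factor $\mathbb C_{\mathbf K}$ is needed. It was conjectured only for the $SO(6)$ sector, guided by a related factor in [6]. Second, wrapping effects are left out.

We address both. For a primary of dimension $\Delta$ in the representation $[0,J,0]$, of any field content, we obtain

$$
\langle\mathcal O\rangle_{\rm as}=\frac1{g^2}\,\frac{\Delta-J-2}{\Delta-J}\left(\frac v{2g}\right)^{J}
\sqrt{\frac{\prod_j u_j^2\,(u_j^2+\frac14)\,\sigma_B^2(u_j)}{\prod_k y_k^2\ \prod_l w_l^2\,(w_l^2+\frac14)}\;\frac{\mathrm{Sdet}\,G}{J+4}}\,,\tag{1.1}
$$

up to a phase. Here $u$ are the magnon rapidities, $y,w$ are the auxiliary roots of both wings, and $\sigma_B$ is the boundary dressing factor of [3]. The products take one root from each parity pair and omit zero roots.

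For two-magnon operators $\Delta-J-2$ is the anomalous dimension $\gamma$, and its smallness enhances wrapping. If $\delta\gamma=O(g^{2J+8})$ is the wrapping correction to the spectrum, we find

$$
\langle\mathcal O\rangle=\langle\mathcal O\rangle_{\rm as}\left(1+\frac{\delta\gamma}{\gamma}+O(g^{2J+8})\right).\tag{1.2}
$$

For the Konishi operator this is a three-loop effect. A field-theory calculation gives

$$
\langle K\rangle=\frac{v^2}{4\sqrt3\,g^2}\left(\frac{ve^{\gamma_E}}2\right)^{\gamma}\hat c,\qquad
\hat c=1+(6-36\zeta_3)g^4+(-48+240\zeta_3+120\zeta_5)g^6+\dots,\tag{1.3}
$$

in agreement with (1.1) and (1.2).

The three results have different status. Equation (1.1) is derived for regular Bethe solutions, assuming the factorized boundary state of [3] and its standard finite-volume normalization. Equation (1.2) rests on a Lüscher argument in which the subleading terms are estimated by power counting. Equation (1.3) does not use integrability.

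**Section 2** derives (1.1), **section 3** treats wrapping, and **section 4** contains the three-loop test. **Section 5** lists open problems. The appendices prove a determinant lemma and evaluate the integrals.

## 2 Asymptotic formula at finite coupling

### 2.1 Condensates and Bethe states

The Poincaré supercharges annihilate the vacuum, so only superconformal primaries condense. Lorentz and $SO(5)$ invariance select scalars in $[0,J,0]$. We take the unit-normalized component of charge $J$.

In each $\mathfrak{su}(2|2)$ wing this component is a state $\Omega$ of $2M$ magnons. It is a singlet of both $\mathfrak{su}(2)$'s, is annihilated by every $S$, and has central charge $\mathsf C=(\Delta-J)/2$. The highest-weight state in the $SU(2)$ grading is $\Psi\propto Q^1_2Q^2_2\Omega$. The two supercharges contribute $\{Q,S\}=\mathsf C$ and $\mathsf C-1$ in turn, so

$$
\|Q^1_2Q^2_2\Omega\|^2=\mathsf C(\mathsf C-1).\tag{2.1}
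$$

Since $\Psi$ has R-spin one and Lorentz spin zero, each wing has $2M-2$ fermionic roots $y$ and $M-1$ bosonic roots $w$. The $y$'s collect $x_3$ and $1/x_1$, and we set $z=g(y+1/y)$. The Bethe equations [7] are $e^{i\chi}=1$, with

$$
\begin{aligned}
e^{i\chi(u)}&=\Big(\frac{x^+}{x^-}\Big)^{J+4}\prod_{u'\ne u}\frac{u-u'-i}{u-u'+i}\,\sigma^{-2}(u,u')\prod_{\text{both wings}}\frac{x^+-y}{x^--y},\\
e^{i\chi(y)}&=\prod_u\frac{y-x^+}{y-x^-}\prod_w\frac{z-w+\frac i2}{z-w-\frac i2},\qquad
e^{i\chi(w)}=\prod_y\frac{w-z+\frac i2}{w-z-\frac i2}\prod_{w'\neq w}\frac{w-w'-i}{w-w'+i}.
\end{aligned}\tag{2.2}
$$

The Gaudin matrix $G$ is the Jacobian of the phases $\chi$. For parity-paired roots, $G^\pm$ are its restrictions to vectors even and odd under exchange of partners, and $\mathrm{Sdet}\,G=\det G^+/\det G^-$. We write $G_w,G_y,G_u$ for the Jacobian of one level when the deeper levels are kept on shell. These are successive Schur complements, so $\det G^\pm$ is the product of their determinants.

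We call a solution *regular* if:

- its roots of each type are finite and distinct, and $y\neq0$;
- no factor in (2.2) vanishes or diverges, and no two $z$'s in a wing differ by $i$;
- the Jacobians above are invertible.

### 2.2 The boundary state

We work in the string frame and write $x^\pm=rU^{\pm1}$ and $h=r^2/(r^2-1)=ig(x^--x^+)$. Parity $u\to\bar u$ acts as $(r,U)\to(-r,1/U)$. With $\varepsilon_{12}=1$,

$$
Q^\alpha_a\phi^b=\sqrt{hU}\,\delta_a^b\,\psi^\alpha,\qquad Q^\alpha_a\psi^\beta=\frac ir\sqrt{hU}\,\varepsilon_{\alpha\beta}\varepsilon_{ab}\,\phi^b,\qquad S=Q^\dagger.\tag{2.3}
$$

A supercharge $Q$ picks up a factor $U$ on passing a magnon. Each magnon contributes $\rho=(r^2+1)/(r^2-1)$ to $\Delta-J$.

The two-particle form factor, eqs. (2.35) and (2.42) of [3], is $\mathcal K(u)\langle C_u|\otimes\langle\dot C_u|$, where

$$
\langle C_u|\phi^a\phi^b\rangle=\varepsilon_{ab},\quad \langle C_u|\psi^\alpha\psi^\beta\rangle=\frac ir\varepsilon_{\alpha\beta},\quad
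|\mathcal K|^2=\frac{u^2(u^2+\frac14)\sigma_B^2}{|n|^4},\quad n=\frac{g(1+r^2)}{x^+}.\tag{2.4}
$$

It obeys $\langle C_u|Q=0$ and the boundary Yang-Baxter equation. For complex roots, conjugation means $i\to-i$ at fixed rapidities.

Our dynamical input is that the boundary state factorizes into such pairs, with the usual finite-volume normalization [8]:

$$
\langle\mathcal O\rangle_{\rm as}=\Big(\frac v{2g}\Big)^J\prod_{j=1}^M\mathcal K(u_j)\,\langle B|\Omega\rangle\langle\dot B|\dot\Omega\rangle\sqrt{\frac{\det G_u^+}{(J+4)\det G_u^-}},\qquad \langle B|=\bigotimes_j\langle C_{u_j}|.\tag{2.5}
$$

In the string frame $J$ appears in place of $J+4$, but the ratio is the same. Indeed, the rows of $G_u^+$ add up to the length times the vector $p'(u_j)$, and a change of frame shifts each row by a multiple of this vector.

### 2.3 The kinematical factor

The Bethe vector $\Psi$ is $Q$-exact, so $\langle B|\Psi\rangle=0$. We therefore look for a covector $\langle B'|$ from which $\langle B|$ is obtained by acting with $Q^1_2Q^2_2$.

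On one pair, (2.3) gives $\langle\phi^1\phi^1|Q^1_2Q^2_2=(ihU/r)\langle C_u|$, and $n\cdot ihU/r=ig\rho$. Each pair has zero momentum and each $\langle C_u|$ is annihilated by $Q$. Since $\sum_j\rho(u_j)=\mathsf C$, we have

$$
\langle B'|=\sum_{j=1}^M n(u_j)\,\langle C_{u_1}|\otimes\cdots\otimes\langle\phi^1\phi^1|_j\otimes\cdots\otimes\langle C_{u_M}|,\qquad
\langle B'|Q^1_2Q^2_2=ig\,\mathsf C\,\langle B|.
$$

Together with (2.1), this gives

$$
|\langle B|\Omega\rangle|^2=\frac{\mathsf C-1}{g^2\,\mathsf C}\;\frac{|\langle B'|\Psi\rangle|^2}{\|\Psi\|^2}.\tag{2.6}
$$

It remains to compute the last ratio, including its normalization.

### 2.4 Nested overlaps

**Wave functions.** An *amplitude* $F$ is a function of an ordered list of roots, linear in their flavour vector $\xi$. It is unchanged when the list is reordered and $\xi$ is acted on by the exchange matrices. Amplitudes have the associative product

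$$
(F*H)\,\xi=\sum_{I\sqcup I'}F(I)\otimes H(I')\,\xi_{I,I'},
$$

where $\xi_{I,I'}$ is the reordered vector. For a scalar function $a$ we write $a(I)=\prod_{\mu\in I}a(\mu)$ and $H^a(I)=a(I)H(I)$.

The nested Bethe vector [9] is the product over sites $\Psi=(\mathsf L_1*\mathsf L_2^{\tau_1}*\mathsf L_3^{\tau_1\tau_2}*\cdots)\,\xi$. Its ingredients are

$$
\begin{gathered}
\mathsf L(\emptyset)=\phi^1,\quad \mathsf L(y)\xi=f(y)\,\xi_\alpha\psi^\alpha,\quad
\mathsf L(y_1,y_2)\xi=i\omega_{12}f(y_1)f(y_2)\Big(\frac1r-\frac r{y_1y_2}\Big)\varepsilon_{\alpha\beta}\xi_{\alpha\beta}\,\phi^2,\\
f=\frac{\sqrt{hU}\,y}{y-x^+},\qquad \tau=U\frac{y-x^-}{y-x^+},\qquad \omega_{12}=\frac{g(y_1-y_2)}{z_{12}+i}.
\end{gathered}
$$

The exchange matrix is $-(z_{12}P+i)/(z_{12}+i)$, with $P$ the permutation. The vector $\xi$ is a Heisenberg Bethe vector of the same form, with

$$
\mathsf L(\emptyset)=|\!\uparrow\rangle,\quad \mathsf L(w)=\frac{|\!\downarrow\rangle}{w-z+\frac i2},\quad \tau=\frac{w-z-\frac i2}{w-z+\frac i2},\quad \text{exchange factor } s_{12}=\frac{w_{12}+i}{w_{12}-i}.
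$$

Reordering the sites acts on these vectors by the unitary S-matrix, normalized to one on the vacuum. On shell they are highest-weight eigenvectors [9].

**Determinant lemma.** Divide the chain into cells. Suppose that a cell with parameter $c$ carries an amplitude $\mathcal B_c$ and a function $a_c$ such that

$$
\mathcal B_c(\emptyset)=1,\qquad \mathcal B_c*\mathcal B_d^{a_c}=\mathcal B_d*\mathcal B_c^{a_d}.\tag{2.7}
$$

A *cluster* $I_k$ is a minimal set of roots with $a_c(I_k)=1$ for all $c$. This happens on a hyperplane $\epsilon_k=0$. For overlaps the clusters are $\{\mu,-\mu\}$ and $\{w=0\}$, and $\epsilon_k$ is the sum of the members. For norms a cluster is a ket root and an equal bra root, and $\epsilon_k$ is their difference.

Define $F$ by $F=\mathcal B_c*F^{a_c}$ and $F(\emptyset)=1$, and let $F(I_k)\simeq\varrho_k/\epsilon_k$. Appendix A shows that on a regular solution made of clusters

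$$
(\mathcal B_1*\mathcal B_2^{a_1}*\cdots)\,\xi=\det\Big(i\,\frac{\partial\chi(I_k)}{\partial\epsilon_l}\Big)\,\Big(\bigotimes_k\varrho_k\Big)\xi,\tag{2.8}
$$

where $\chi(I_k)$ is the sum of the phases in the cluster. If some root lies in no cluster, the left-hand side vanishes. The Jacobian is that of $G^+$ for overlaps and of $G$ for norms. This supplies the factorized form that is assumed in the nesting method of [5].

**Fermionic level.** Take a pair $(u,\bar u)$ as the cell, so that $a_c(y)=\frac{(y-x^-)(y+x^+)}{(y-x^+)(y+x^-)}$. Put $\mathcal D=\prod_{i=1,2}(y_i-x^+)(y_i+x^-)$. Adding the $\psi\psi$, $\phi^1\phi^2$ and $\phi^2\phi^1$ components gives

$$
\langle C_u|\,\mathsf L*\mathsf L^\tau=\frac{2ih(1+r^2)}{x^+}\,\frac{\omega_{12}\,(r^2-y_1y_2)}{\mathcal D}\,\varepsilon,\qquad
1-a_c(y_1)a_c(y_2)=\frac{2ih}g\,\frac{(y_1+y_2)(r^2-y_1y_2)}{\mathcal D}.
$$

Set $\mathcal B_c=1+n^{-1}\langle C_u|\mathsf L*\mathsf L^\tau$. Its two-root part is

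$$
\mathcal B_c(y_1,y_2)=\big(1-a_c(y_1)a_c(y_2)\big)F(y_1,y_2),\qquad F(y_1,y_2)=\frac{\omega_{12}\,\varepsilon}{y_1+y_2}.
$$

Since $F$ does not depend on the cell, (2.7) holds for two roots. For four roots it follows from the boundary Yang-Baxter equation.

With $2M-2$ roots exactly one cell is empty, so the product of the $\mathcal B_c$ equals $\langle B'|\Psi\rangle/\prod_j n(u_j)$. The lemma gives

$$
\langle B'|\Psi\rangle=\prod_jn(u_j)\prod_{k=1}^{M-1}\frac{igy_k}{z_k+\frac i2}\,\det G_y^+\;\langle\varepsilon^{\otimes(M-1)}|\xi\rangle.\tag{2.9}
$$

**Bosonic level.** The cell is now $(z,-z)$, with $\mathcal B_c=1+\langle\varepsilon|\mathsf L*\mathsf L^\tau/(z+\frac i2)$. Its only nontrivial component is $\mathcal B_c(w)=i(1-a_c(w))/w$. The recursion gives

$$
F(w)=\frac iw,\qquad F(w_1,w_2)=-\frac{w_1+s_{12}w_2}{w_1w_2(w_1+w_2)}.
$$

Neither depends on $z$. This proves (2.7), because two cells hold at most two roots. The residues are $i$ for a zero root and $-i/[w(w-\frac i2)]$ for a pair. Hence

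$$
|\langle\varepsilon^{\otimes(M-1)}|\xi\rangle|^2=\frac{\prod_k(z_k^2+\frac14)}{\prod_lw_l^2(w_l^2+\frac14)}\,(\det G_w^+)^2.\tag{2.10}
$$

**Norms.** The cell is a single site, with $\mathcal B_c=\mathsf L^*\cdot\mathsf L$. Here $a_c=\tau$ for ket roots and $a_c=1/\tau$ for bra roots. Condition (2.7) is unitarity of the S-matrix. The recursion gives $F(y|y')=-igyy'/(y-y')$ and $F(w|w')=i/(w-w')$. Up to a sign, therefore,

$$
\|\Psi\|^2=\prod_{k=1}^{M-1}g^2y_k^4\;\det G_y\,\det G_w.\tag{2.11}
$$

### 2.5 Asymptotic one-point function

Insert (2.9)–(2.11) into (2.6) and use $\det G=\det G^+\det G^-$. Up to a sign,

$$
|\langle B|\Omega\rangle|^2=\frac{\mathsf C-1}{g^2\mathsf C}\,\frac{\prod_j|n(u_j)|^2}{\prod_ky_k^2\prod_lw_l^2(w_l^2+\frac14)}\;\mathrm{Sdet}\,G_y\;\mathrm{Sdet}\,G_w.
$$

The factors $|n|^2$ of the two wings cancel those in $|\mathcal K|^2$, and (2.5) becomes (1.1). The lemma also shows that the condensate vanishes unless the auxiliary roots are paired.

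In the $SO(6)$ sector, the parameters of section 3.4 of [3] are $\mathbb K_2=\mathbb K_6=\mathsf C-1$. Thus (1.1) confirms the conjecture made there for $M>1$. For $M=1$, CKZ use the factor $1/\mathsf C$ and add roots at $x=0$. The Gaudin entries of those roots supply $(\mathsf C-1)/g^2$, so this prescription also follows from (1.1). No special treatment of roots at $x=0$ or $x=\infty$ is needed.

## 3 Wrapping corrections

### 3.1 A mirror particle on the strip

We now take $M=1$. In the cylinder amplitude $\langle B|e^{-R(\Delta-J)}|B\rangle$, a state has weight proportional to $\langle\mathcal O\rangle^2e^{-R(\Delta-J)}$. In the crossed channel the amplitude is a thermal trace over mirror particles on a strip of width $R$, as in the theory of the $g$-function [10].

Let $T$ be the matrix part of the scattering of a mirror bound state $a$ through the two magnons, in one wing. Define $\mathcal A=\langle\Omega|T|\Omega\rangle$ and $\mathsf t=\mathrm{str}\,\mathcal A$. One mirror particle has weight

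$$
\mathbb Y_a=e^{-J\tilde E_a}S^0_a\;\mathcal A\otimes\dot{\mathcal A},\qquad Y_a=\mathrm{str}\,\mathbb Y_a,
$$

where $S^0_a$ is the scalar factor.

Its momentum $\tilde p$ is quantized by $e^{-2R\mathcal E}\,\mathbb K\mathbb K^*=1$. Here $\mathcal E=a\rho=i\tilde p$, and $\mathbb K$ is the pair amplitude of the bound state, continued to mirror kinematics. Summing over $\tilde p$ with the resulting density of states gives

$$
\delta\ln\langle\mathcal O\rangle^2-R\,\delta\gamma=\sum_{a\ge1}\int_{-\infty}^\infty\frac{d\tilde p}{2\pi}\,\mathrm{str}\Big[\Big(R-\frac12\partial_{\mathcal E}\ln\mathbb K\mathbb K^*\Big)\mathbb Y_a\Big]+\dots\tag{3.1}
$$

The extensive part is the leading Lüscher formula $\delta\gamma=-\sum_a\int\frac{d\tilde p}{2\pi}Y_a$ [11].

The dots contain the shifts of the magnon rapidities and of their Jacobians, which involve $Y_a$ and its derivatives. They also contain an endpoint term at $\tilde p=0$. There the reflection matrix commutes with the irreducible action of the unbroken generators, so this term is a multiple of $Y_a(0)$. Power counting puts all of them at the order of $\delta\gamma$.

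The matrix structure of $\mathbb K$ behaves differently. Let $\mathsf N=0,1,2$ count the $\phi$'s in the bound state. Conjugating (2.3) by $r^{\mathsf N/2}$ removes the rapidity from the condition that $Q$ annihilates the pair amplitude. Consequently

$$
\mathbb K\mathbb K^*\propto(r^2)^{\mathsf N+\dot{\mathsf N}},\qquad \partial_{\mathcal E}\ln r^2=-\frac2{a(\rho^2-1)}.\tag{3.2}
$$

Thus (3.1) contains $\mathrm{str}(\mathsf N\mathcal A)$, in which bosons and fermions do not cancel as they do in $\mathsf t$.

### 3.2 A Ward identity

Multiply $T$ by one factor of the mirror particle's $U$ for each supercharge acting on $\Omega$. The result $\hat T$ commutes with the graded sum of the mirror and magnon generators. Let $\mathcal H$ be its expectation value in the normalized state $\Psi$.

Suppose that $S|0\rangle=0$, $\{Q,S\}|0\rangle=\nu|0\rangle$ and $|1\rangle=Q|0\rangle/\sqrt\nu$. Commuting $Q$ and then $S$ through $\hat T$ gives

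$$
\langle1|\hat T|1\rangle=\Big(1+\frac D\nu\Big)\langle0|\hat T|0\rangle,\qquad D=\{Q,[S,\,\cdot\,]\},
$$

where $D$ acts in the mirror space. On neutral operators $D$ is symmetric under the supertrace. Let $D_+$ and $D_-$ correspond to $Q^1_2$ and $Q^2_2$. Two such steps give

$$
\mathrm{str}(\mathsf N\mathcal H)=\mathrm{str}\Big[\mathcal A\,\Big(1+\frac{D_-}{\mathsf C}\Big)\Big(1+\frac{D_+}{\mathsf C-1}\Big)\mathsf N\Big].
$$

On a bound state the supercharges act as in (2.3) on each constituent. With $L_3,R_3$ the Cartan generators, this yields

$$
D_\pm\mathsf N=-\frac a2-\rho\,(\pm L_3-R_3),\qquad D_-(L_3-R_3)=-\frac{a\rho}2+L_3+R_3.
$$

Since $\mathcal A$ is a singlet, the terms with $L_3$ and $R_3$ drop out. We obtain, at any coupling,

$$
\mathrm{str}(\mathsf N\mathcal A)=\mathrm{str}(\mathsf N\mathcal H)+\frac a{\mathsf C}\,\mathsf t-\frac{a(\rho^2-1)}{2\,\mathsf C(\mathsf C-1)}\,\mathsf t.\tag{3.3}
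$$

The state $\Psi\otimes\dot\Psi$ is an $SU(2)$-sector operator of length $J+4$. Its mirror weights are of order $g^{2J+8}$ polarization by polarization [11]. The first two terms of (3.3) therefore contribute at the order of $\delta\gamma$.

The last term is enhanced, because $\mathsf C-1=\gamma/2$. Its dependence on $\tilde p$ cancels against (3.2), leaving the Lüscher integral for the energy. Adding the two wings,

$$
\delta\ln\langle\mathcal O\rangle=\frac{\delta\gamma}{2\,\mathsf C(\mathsf C-1)}+O(\delta\gamma)=\delta\gamma\;\partial_\Delta\ln\frac{\Delta-J-2}{\Delta-J}+O(\delta\gamma).\tag{3.4}
$$

This is (1.2). The leading wrapping correction amounts to using the exact dimension in the kinematical factor.

### 3.3 Prediction for Konishi

For two magnons, let $\Phi(p)$ be the phase $\chi(u)$ evaluated on the pair $(u,\bar u)$. Then (1.1) reads

$$
\langle\mathcal O\rangle_{\rm as}=\frac{\gamma}{g^2(2+\gamma)}\Big(\frac v{2g}\Big)^J\sigma_B(u)\sqrt{\frac{u^2(u^2+\frac14)}{d\Phi/dp}}.\tag{3.5}
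$$

Expanding the Gamma functions in eq. (2.53) of [3] gives

$$
\sigma_B=\frac{v^2}{4g^2}\Big(\frac{ve^{\gamma_E}}2\Big)^\gamma\exp\Big[-3\zeta_3g^2\gamma+20\zeta_5g^4\gamma-\frac{\zeta_3g^6(12u^2-1)}{3(u^2+\frac14)^3}+O(g^8)\Big].
$$

For Konishi, $J=0$, the asymptotic Bethe equation gives

$$
\begin{gathered}
\gamma_{\rm as}=12g^2-48g^4+336g^6-(2820+288\zeta_3)g^8,\\
12u^2=1+16g^2+24g^4+96(\zeta_3-1)g^6,\qquad \tfrac13\,d\Phi/dp=1+6g^4+(24\zeta_3-48)g^6.
\end{gathered}
$$

The factors in (3.5) other than $\sigma_B$ multiply to $[1+6g^4+(24\zeta_3-75)g^6]/\sqrt3$. Hence

$$
\hat c_{\rm as}=1+(6-36\zeta_3)g^4+(-75+168\zeta_3+240\zeta_5)g^6.\tag{3.6}
$$

The known value $\delta\gamma=(324+864\zeta_3-1440\zeta_5)g^8$ [11,12] adds

$$
\delta\gamma/\gamma=(27+72\zeta_3-120\zeta_5)g^6.\tag{3.7}
$$

## 4 Three-loop test

### 4.1 Condensate from the OPE

Let $\mathcal O_2\propto\mathrm{tr}X^2$ be unit-normalized, with the complex scalar $X$ orthogonal to the Higgs direction. Write the $v$-dependent part of $\langle\mathcal O_2\bar{\mathcal O}_2\rangle$ at Euclidean momentum $q$ as $2\pi^2\Pi/N$. Set $q^2=1$, $m=v^2$ and $\Lambda=-\ln m$.

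At order $m$, only the Konishi operator and the $\mathbf{20'}$ contribute. The $\mathbf{20'}$ term is protected [1]. It cancels the Konishi term at tree level, because $X$ has no expectation value. The Fourier transform of the OPE therefore gives

$$
\Pi\big|_{O(m)}=\frac m{3g^2}\left[\hat C\,\hat c\;e^{\gamma(\gamma_E-\Lambda/2)}\,\frac{\Gamma(1+\gamma/2)}{\Gamma(1-\gamma/2)}-1\right].\tag{4.1}
$$

Here $\hat C$ is the structure constant divided by its tree value $2/(\sqrt3N)$. It is known from field theory [13]:

$$
\tfrac13\hat C^2=\tfrac13-4g^2+(56+24\zeta_3)g^4-(768+128\zeta_3+400\zeta_5)g^6+\dots\tag{4.2}
$$

Because of the prefactor $1/g^2$, the three-loop condensate requires $\Pi$ only through $g^4$.

### 4.2 The integrand

With the measure $d^4k/\pi^2$ for each loop, the integrand of the two-point function is

$$
\text{bubble}-2g^2q^2\,\text{kite}+g^4q^4\,(4\,\text{ladder}+\text{crossed ladder}).\tag{4.3}
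$$

We fix it by unitarity; see [14] for a related construction. Tadpoles and mass renormalization are absent by supersymmetry.

- The two-particle cuts follow from the Sudakov form factor [15], $1-2g^2q^2\,\text{triangle}+g^4q^4(4\,\text{ladder}+\text{crossed ladder})$. They give the coefficients in (4.3).
- The leading three-particle cut is $-\frac43g^2q^4/(s_{12}s_{23}s_{13})$. A loop on one side multiplies it by $-g^2\sum_{\rm cyc}[\frac12s_{12}s_{23}\text{Box}+(s_{13}+s_{23})\text{Tri}(s_{12},q^2)]$ [16]. After relabelling, the product is $g^4q^4[2\,\text{Box}/s_{13}+8\,\text{Tri}/(s_{12}s_{23})]$. These are the two cuts of the crossed ladder and the two cuts of the ladder in (4.3).
- A three-loop graph with neither cut has only four propagators. With a polynomial numerator it cannot have the required dimension.

On the Coulomb branch, masses are fifth components of momenta [17]. The three loop momenta and $q$ span at most four dimensions, so (4.3) continues to hold. At order $1/N$, one face of the double-line graph carries the $U(1)$ index, and the lines around that face have mass $v$.

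The kite has one square face and two triangular faces. The crossed ladder has four equivalent faces. The ladder has two types of planar embedding, each of weight two. Both have two triangles, and their remaining faces are a square and a hexagon in one case and two pentagons in the other. Thus

$$
\Pi=I_{\rm bub}-g^2(I_\square+2I_\triangle)+g^4(I_{\rm lad}+2I_{\rm cr}),\qquad I_{\rm lad}=4I_{\rm tri}+I_{\rm sq}+I_{\rm hex}+2I_{\rm pent}.\tag{4.4}
$$

The $g^2$ term was obtained from Feynman diagrams in [18]. That paper also derives a sum rule from localization, which in our notation states that $-\Pi|_{m\to0}=18\zeta_3g^2-200\zeta_5g^4+\dots$ for the interacting part. The massless kite equals $6\zeta_3$ and both three-loop graphs equal $20\zeta_5$, so (4.4) satisfies it.

### 4.3 Result

Equation (13) of [19] gives the kites, and appendix B gives the three-loop integrals. Through order $m$,

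$$
\begin{aligned}
I_{\rm bub}&=\text{const}-2m(\Lambda+1),\\
I_\square+2I_\triangle&=18\zeta_3-m(6\Lambda^2+20\Lambda+24),\\
I_{\rm lad}&=160\zeta_5-8m(\Lambda^3+8\Lambda^2+26\Lambda+30-18\zeta_3+20\zeta_5),\\
I_{\rm cr}&=20\zeta_5-2m(\Lambda^3+5\Lambda^2+10\Lambda+10+8\zeta_3).
\end{aligned}\tag{4.5}
$$

The logarithms exponentiate as (4.1) requires, with the correct $\gamma=12g^2-48g^4+336g^6$. The Gamma functions and $e^{\gamma\gamma_E}$ contribute $1-144\zeta_3g^6$. The remaining terms give

$$
\ln(\hat C\hat c)=-6g^2+54g^4+(-480+480\zeta_3-480\zeta_5)g^6.
$$

From (4.2),

$$
\ln\hat C=-6g^2+(48+36\zeta_3)g^4+(-432+240\zeta_3-600\zeta_5)g^6.
$$

Subtracting the two gives (1.3).

At two loops this agrees with the asymptotic result (3.6). At three loops the asymptotic result fails, and the difference is exactly (3.7), in each of its rational, $\zeta_3$ and $\zeta_5$ terms.

## 5 Conclusion

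The kinematical factor of the Coulomb-branch overlap is $(\Delta-J-2)/(\Delta-J)$ in every sector. For two-magnon operators it also controls the first wrapping correction. The three-loop Konishi condensate tests this factor, the boundary dressing phase and the wrapping term together.

Several questions remain. First, singular Bethe solutions need a limiting procedure that we have not worked out. Second, the predictions of (1.1) outside the $SO(6)$ sector, and of (1.2) for $J>0$, have not been compared with diagrams. Third, the terms dropped in (3.1) will be needed at four loops.

Finally, an unexpectedly early three-loop correction was observed for structure constants of giant gravitons [20]. It would be interesting to see whether an identity like (3.3) accounts for it.

## A Proof of the determinant lemma

We combine Korepin's recursion [21] with an analysis of apparent poles, as done for rank-one chains in [22].

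In all four applications, the poles of $a_c$ as a function of $c$ determine the roots. Regularity then implies two facts:

- For generic $c$, $a_c(I)=1$ only if $I$ is a union of clusters.
- The functions $c\mapsto\partial_{\epsilon_k}a_c(I_k)$ are linearly independent.

**Telescoping.** The equation $F=\mathcal B_c*F^{a_c}$ is the recursion

$$
(1-a_c(I))F(I)\,\xi=\sum_{\emptyset\ne I'\subset I}\mathcal B_c(I')\otimes F^{a_c}(I\setminus I')\,\xi_{I',I\setminus I'},\tag{A.1}
$$

which has a unique solution. By (2.7), $\mathcal B_d*F^{a_d}$ solves it too, so $F$ does not depend on the cell. Let $\bar F$ be the $*$-inverse of $F$, and let $a=\prod_ca_c$. The left-hand side of (2.8) is then $(F*\bar F^a)\xi$.

**Poles.** Near the solution, $F(I)\prod_{I_k\subset I}\epsilon_k$ is regular. We use induction on $I$ in (A.1). The claim is immediate if $I$ is a single cluster or is not a union of clusters. Otherwise, two generic cells give denominators $1-a_c(I)$ with independent differentials. Any singularity then has codimension two and is removable.

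Taking residues in (A.1) and in $F*\bar F=1$ gives, again by induction,

$$
\operatorname*{Res}_{\epsilon_k=0}F(A,I_k)=F(A)\otimes\varrho_k,\qquad \operatorname*{Res}_{\epsilon_k=0}\bar F(I_k,A)=-\varrho_k\otimes\bar F(A).\tag{A.2}
$$

Iterated residues commute. For a set $\mathcal T$ of clusters, $\varrho_{\mathcal T}=\bigotimes_{k\in\mathcal T}\varrho_k$ is therefore independent of their order.

**Recursion.** Regard the values $a_j$ of $a$ at the roots as independent variables. Put $\epsilon_k=0$ for $k\in\mathcal T$, let $A$ be the remaining roots, and define

$$
\mathcal Z_{\mathcal T}=\sum_{A=A_1\sqcup A_2}a(A_2)\,F(A_1)\otimes\varrho_{\mathcal T}\otimes\bar F(A_2)\;\xi_{A_1,\mathcal T,A_2}.
$$

By (A.2), its residue at $\epsilon_k=0$ is $(1-a(I_k))\,\mathcal Z_{\mathcal T\cup k}$.

Eliminate one $a_j$ in each cluster by writing $a(I_k)=1-i\epsilon_k\kappa_k$. Then $\mathcal Z_{\mathcal T}$ is regular and is affine in each $\kappa_k$. At the solution it obeys

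$$
\partial_{\kappa_k}\mathcal Z_{\mathcal T}=i\,\mathcal Z_{\mathcal T\cup k}.\tag{A.3}
$$

**Vanishing.** Keep the deeper roots on shell. Carrying root $j$ from the end of the list around the circle to the front then multiplies $\xi$ by a number $\lambda_j$, and $e^{-i\chi_j}=a_j\lambda_j$. At the fermionic level there is a common sign, which drops out because only even sets contribute. Thus $\partial\chi(I_k)/\partial\epsilon_l=\kappa_k\delta_{kl}+\mathsf K_{kl}$, with $\mathsf K$ independent of $\kappa$.

If $a_j=1/\lambda_j$, the factor $a(A_2)$ carries $A_2$ to the front. Then

$$
\mathcal Z_{\mathcal T}=(\bar F*F)(A)\otimes\varrho_{\mathcal T}\,\xi_{A,\mathcal T}=0\qquad\text{for }A\neq\emptyset.
$$

Approach the solution with this choice of $a_j$, keeping all $\epsilon_l$ with $l\notin\mathcal T$ equal. It follows that $\mathcal Z_{\mathcal T}$ vanishes at $\kappa_k=-\sum_{l\notin\mathcal T}\mathsf K_{kl}$.

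The principal minor of $i(\kappa+\mathsf K)$ on the complement of $\mathcal T$ vanishes at the same point, since its rows sum to zero. The minors also obey (A.3). Downward induction on $\mathcal T$ proves (2.8).

If some root lies in no cluster, $A$ is never empty. The induction then starts from zero and gives $\mathcal Z_\emptyset=0$.

## B Three-loop integrals

We keep terms through order $m$. Brackets denote averages over $S^3$, under which the Chebyshev polynomials $U_n(\cos\theta)$ are orthonormal.

Let $B_k(t)$ be the bubble with $k$ massive lines at squared momentum $t$. Then

$$
B_0=2-\ln t,\qquad B_1-B_0=\beta(t/m),\qquad \beta(s)=-\ln(1+1/s)-\frac{\ln(1+s)}s.
$$

Feynman parameters give the Mellin transforms

$$
\int_0^\infty\! dt\,t^{-\eta}\,\{B_1-B_0,\ B_2-B_0\}=-\frac{m^{1-\eta}}{\eta^2(1-\eta)}\big\{1+\zeta_2\eta^2+O(\eta^4),\ \ 2+4\zeta_3\eta^3+O(\eta^4)\big\}.\tag{B.1}
$$

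### B.1 Ladder

Let $k$ be the middle loop momentum, and set $x=k^2$ and $y=(k-q)^2$. Denote the end triangle by $T_0$ if it is massless. Denote it by $T_s$, $T_r$ or $T_{sr}$ if its sides, its rung or all its lines are massive. Then

$$
I_{\rm lad}=\int_k\left[\frac{(T_s+T_r)^2}{(x+m)(y+m)}+\frac{4T_{sr}T_0}{xy}\right].
$$

**Hard region.** An inversion turns a mass insertion in a triangle into a cut-off bubble. With $\Lambda'=\Lambda+1$,

$$
T_s+T_r-2T_0=T_{sr}-T_0=-m\left[\frac{\Lambda'+\ln\frac xy}{x}+\frac{\Lambda'+\ln\frac yx}{y}+\frac{\Lambda'+\ln xy}{xy}\right].
$$

Change variables conformally to $X=x/y$ and $Y=1/y=1+X-2\sqrt X\cos\theta$. By symmetry we may take $X<1$. With $\ell=-\ln X$,

$$
T_0=YT,\qquad T=\sum_{n\ge1}X^{\frac{n-1}2}U_{n-1}\,b_n,\qquad b_n=\frac2{n^2}+\frac\ell n.
$$

The hard contribution is $-8m(H_1+2H_2)$, where

$$
H_1=\int_0^1\! dX\,\frac{1+X}X\langle YT^2\rangle,\qquad
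H_2=\int_0^1\! dX\Big\langle T\Big[\frac{\Lambda'-\ell}X+\Lambda'+\ell+\frac YX(\Lambda'-\ell-2\ln Y)\Big]\Big\rangle.
$$

Terms of the form $\ell^k/X$ are omitted here and assigned to the soft region.

From $\langle YT^2\rangle=b_1^2+\sum_nX^n(b_n-b_{n+1})^2$ we get

$$
H_1=10+\sum_{n\ge1}(2n+1)\Big[\frac{10}{n^5(n+1)^5}+\frac{26}{n^4(n+1)^4}\Big]=20\zeta_5-4\zeta_3.
$$

For $H_2$ we use $\langle T\rangle=2+\ell$, $\langle YT\rangle=2+\ell+\frac X2(3+\ell)$ and

$$
Y\ln Y=\frac{3X}2+\frac{X^2}6+\sum_{k\ge1}X^{\frac k2}U_k\Big[c_k-\frac{2X}{k(k+2)}+\frac{X^2}{(k+2)(k+3)}\Big],
$$

where $c_1=-1$ and $c_k=1/[k(k-1)]$ for $k\ge2$. These give

$$
\int_0^1\frac{dX}X\langle TY\ln Y\rangle=\frac72+\sum_{j\ge2}\frac4{j^3(j^2-1)^2}=4\zeta_3-\frac54,\qquad H_2=5\Lambda+9-8\zeta_3.
$$

**Soft regions.** As $t=k^2\to0$, the triangles become bubbles: $T_0\to B_0$, $T_s,T_r\to B_1$ and $T_{sr}\to B_2$. The region $k\to q$ gives the same. Together they contribute $8(S_1+S_2)$, with

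$$
\begin{aligned}
S_1&=\int_0^1dt\Big(\frac{tB_1^2}{t+m}-B_0^2\Big)=-m\Big(\tfrac23\Lambda^3+5\Lambda^2+10\Lambda+6-2\zeta_3\Big),\\
S_2&=\int_0^1dt\,(B_2-B_0)B_0=-m\Big(\tfrac13\Lambda^3+3\Lambda^2+6\Lambda+6+4\zeta_3\Big).
\end{aligned}
$$

The first integral is elementary. The second is the residue at $\eta=0$ of the second entry of (B.1) times $2/\eta+1/\eta^2$. Adding the hard and soft parts gives $I_{\rm lad}$ in (4.5).

### B.2 Crossed ladder

The operator vertices are $A$ and $B$, and the lines are $A1,A2,13,14,23,24,3B,4B$. The massive lines are $a=A1$, $b=13$, $c=32$ and $d=2A$.

Write each massive propagator as $1/p^2+\delta(p)$, with $\delta(p)=-m/[p^2(p^2+m)]$. Let $I_{ab\dots}$ be the term with $\delta$ on the listed lines. At order $m$ all listed lines must be soft, and $a$ and $d$ cannot both be soft. By the reflection symmetry,

$$
I_{\rm cr}=20\zeta_5+2(I_a+I_b+I_{ab}+I_{ac}+I_{abc})+I_{bc}.\tag{B.2}
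$$

**One insertion.** Here $I_e=-m\int_0^\infty dt\,f_e(t)/(t+m)$, where $f_e$ is the angular average of the rest of the graph. With $\ell=-\ln t$ we need

$$
\int_0^1\frac{dt}{t+m}\{1,\ \ell,\ \ell^2\}=\{\Lambda,\ \tfrac12\Lambda^2+\zeta_2,\ \tfrac13\Lambda^3+2\zeta_2\Lambda\}.
$$

For line $a$, the massless crossed vertex equals $T_0^2$ [23]. Thus $f_a\to(2+\ell)^2$ at small $t$, and the finite part is $H_1$:

$$
I_a=-m\big[\tfrac13\Lambda^3+2\Lambda^2+(4+2\zeta_2)\Lambda+4\zeta_2-4\zeta_3+20\zeta_5\big].
$$

Removing line $b$ leaves a planar double box with external momenta $q,k,-q,-k$. For $t<1$, the ladder function of [23] gives it as

$$
\frac1{(q+k)^2}\sum_{n\ge1}t^{n-1}\,\frac{\sin2n\theta}{\sin2\theta}\,e_n,\qquad e_n=\frac6{n^4}+\frac{6\ell}{n^3}+\frac{2\ell^2}{n^2}.
$$

Its angular average is

$$
f_b(t)=\frac1{1+t}\sum_{n\ge1}\big(t^{2n-1}-(-1)^nt^{n-1}\big)e_n,\qquad f_b(1/t)=t^3f_b(t).
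$$

At small $t$, $f_b\to e_1$. To find the finite part of $\int_0^1dt\,(t^{-1}+t^2)f_b$, define

$$
\varphi(n,j)=\int_0^1dt\,t^{j-1}e_n=\frac6{n^4j}+\frac6{n^3j^2}+\frac4{n^2j^3}.
$$

Omitting the term $j=0$, partial fractions give

$$
\sum_{n,\pm}\varphi(n,2n\pm1)=16\zeta_3,\qquad -\sum_{n,\pm}(-1)^n\varphi(n,n\pm1)=10-6\zeta_3,
$$

$$
\sum_n\big[\varphi(n,2n)-(-1)^n\varphi(n,n)\big]=20\zeta_5.
$$

The last sum is the massless integral, which checks $f_b$. The finite part is the first two sums minus the third, so

$$
I_b=-m\big[\tfrac23\Lambda^3+3\Lambda^2+(6+4\zeta_2)\Lambda+6\zeta_2+10+10\zeta_3-20\zeta_5\big].
$$

**Several insertions.** In $I_{ab}$ and $I_{bc}$, the three lines at one vertex are soft. The rest is a box with two soft legs $p_1,p_2$ at opposite corners, which equals $2-\ln(p_1^2p_2^2)$. The required vacuum integrals are

$$
\int_{p,p'}\frac{\delta(p)\delta(p')}{(p+p')^2}\,\{1,\ -\ln p^2,\ -\ln(p+p')^2\}=m\,\{2\zeta_2,\ 2\zeta_2\Lambda,\ 2\zeta_2(\Lambda+1)-4\zeta_3\}.
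$$

The first two are single integrals of $\beta(s)/(1+s)$. The third follows from (B.1) applied to $B_2-2B_1+B_0$. They give

$$
I_{ab}=m(4\zeta_2\Lambda+6\zeta_2-4\zeta_3),\qquad I_{bc}=4\zeta_2m(\Lambda+1).
$$

In $I_{ac}$ and $I_{abc}$, vertices 1 and 3 are both soft, and

$$
I_{ac}+I_{abc}=m\int_0^\infty\frac{s\,ds}{1+s}\,\beta(s)^2=2m(\zeta_2+\zeta_3).
$$

All $\zeta_2$ terms cancel in (B.2), leaving $I_{\rm cr}$ in (4.5).

## References

1. V. Ivanovskiy, S. Komatsu, V. Mishnyakov, N. Terziev, N. Zaigraev, K. Zarembo, arXiv:2405.19043.
2. R. Demjaha, K. Zarembo, arXiv:2506.17955.
3. F. Coronado, S. Komatsu, K. Zarembo, arXiv:2506.07222.
4. S. Komatsu, Y. Wang, arXiv:2004.09514.
5. T. Gombor, Z. Bajnok, arXiv:2004.11329 and arXiv:2006.16151.
6. T. Gombor, Z. Bajnok, arXiv:2408.14901.
7. N. Beisert, M. Staudacher, hep-th/0504190; N. Beisert, B. Eden, M. Staudacher, hep-th/0610251.
8. M. Kormos, B. Pozsgay, arXiv:1002.2783.
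9. N. Beisert, hep-th/0511082; M. de Leeuw, arXiv:0705.2369; M. Martins, C. Melo, hep-th/0703086.
10. P. Dorey, D. Fioravanti, C. Rim, R. Tateo, hep-th/0404014; Y. Jiang, S. Komatsu, E. Vescovi, arXiv:1906.07733.
11. Z. Bajnok, R. Janik, arXiv:0807.0399.
12. F. Fiamberti, A. Santambrogio, C. Sieg, D. Zanon, arXiv:0712.3522.
13. B. Eden, arXiv:1207.3112.
14. S. He, X. Li, J. Lin, J. Liu, K. Yan, *Bootstrapping form factor squared in $\mathcal N=4$ super-Yang-Mills* (2025).
15. W. van Neerven, Z. Phys. C30 (1986) 595; T. Gehrmann, J. Henn, T. Huber, arXiv:1112.4524.
16. A. Brandhuber, B. Spence, G. Travaglini, G. Yang, arXiv:1011.1899.
17. L. F. Alday, J. Henn, J. Plefka, T. Schuster, arXiv:0908.0684.
18. B. Fernandes, V. Gonçalves, S. Komatsu, arXiv:2612.35403.
19. A. Davydychev, V. Smirnov, J. Tausk, hep-ph/9307371.
20. Y. Jiang, Y. Wu, Y. Zhang, arXiv:2311.16791.
21. V. Korepin, Commun. Math. Phys. 86 (1982) 391.
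22. Y. Jiang, B. Pozsgay, arXiv:2002.12065.
23. N. Ussyukina, A. Davydychev, Phys. Lett. B298 (1993) 363 and B332 (1994) 159.
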